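\documentclass[a4paper,10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{plain}
\newtheorem*{maintheorem*}{Main Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{lemma}[definition]{Lemma}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\vac}{\mathbf{1}}
\newcommand{\bfa}{\mathbf{a}}
\newcommand{\bfb}{\mathbf{b}}
\newcommand{\bfc}{\mathbf{c}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calJ}{\mathcal{J}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\frm}{\mathfrak{m}}
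\newcommand{\frsl}{\mathfrak{sl}}
\newcommand{\ceff}{c_{\mathrm{eff}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\e}{\mathrm{e}}
\newcommand{\bg}{(\beta\gamma)^{\otimes m}}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title[Transverse Slices and Quasi-Lisse Vertex Algebras]{Transverse Slices in Associated Varieties and Higgsing of Quasi-Lisse Vertex Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Beem, Meneghelli and Rastelli proposed that the vertex algebra of a four-dimensional $\mathcal{N}=2$ superconformal field theory can be realised, at every point of its Higgs branch, in free fields and an infrared vertex algebra that describes the transverse slice. We prove a formal version of this statement for every simple, self-dual, quasi-lisse vertex operator algebra $V$ of CFT-type whose associated variety $X_V$ has symplectic singularities. For each $p\in X_V$, the algebra $V$ embeds densely into the completed tensor product of a $\beta\gamma$-system and a simple, self-dual, quasi-lisse vertex operator algebra of CFT-type whose associated variety is the transverse slice at $p$. No affine symmetry is required. In particular, all transverse slices in $X_V$ are conical.
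\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $V$ be a vertex operator algebra of CFT-type. Its associated variety $X_V$ \cite{Ara12} is a conical Poisson variety, and $V$ is called quasi-lisse \cite{AK18} if it is strongly finitely generated and $X_V$ has finitely many symplectic leaves. Suppose that $X_V$ has symplectic singularities \cite{Bea00}. By a theorem of Kaledin \cite{Kal06}, the formal neighbourhood of any point $p\in X_V$ is then the product of a symplectic formal disc and a transverse slice. It is natural to ask whether this slice is again the associated variety of a vertex operator algebra of the same kind, and how to obtain that algebra from $V$.

This question is the Higgsing problem of the 4D/2D duality \cite{BLL15}. If $V$ comes from a four-dimensional $\mathcal{N}=2$ superconformal field theory, then $X_V$ is conjecturally its Higgs branch \cite{BR18}. In the vacuum $p$, the theory flows to free hypermultiplets and an infrared theory whose Higgs branch is the slice. Beem, Meneghelli and Rastelli proposed that $V$ embeds into the tensor product of free fields and the vertex algebra of this infrared theory, for an arbitrary point $p$ (see Section~7 of \cite{BMR19}).

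The classical tool here is the quantum Drinfeld-Sokolov reduction \cite{FF90,KRW03}. For quotients of affine vertex algebras it intersects the associated variety with a Slodowy slice \cite{Ara15}, and embeddings in the opposite direction are known in many cases \cite{Ada19,BMR19,BN25}. However, it only applies when the vacuum is specified by a nilpotent value of a moment map. A general quasi-lisse vertex algebra need not contain any currents.

\medskip

In this article, we solve the formal version of the problem at every point. For a graded vertex algebra $W=\bigoplus_\Delta W_\Delta$ we write $\overline{W}=\prod_\Delta W_\Delta$.

\begin{maintheorem*}
Let $V$ be a simple, self-dual, quasi-lisse vertex operator algebra of CFT-type with integral weights, and let $p\in X_V$ lie on a symplectic leaf of dimension $2m$. There is a canonical simple, self-dual, quasi-lisse vertex operator algebra $S_p$ of CFT-type, with weights in $\frac12\Z$, with the following properties.
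\begin{enumerate}
\item There is an embedding
\[
\iota\colon V\hookrightarrow\overline{\bg\otimes S_p}
\]
with dense image that preserves the vacuum and all $(n)$-products.
\item The effective central charges satisfy $\ceff(V)=2m+\ceff(S_p)$.
\item If $X_V$ has symplectic singularities, then $\iota$ induces an isomorphism of formal Poisson schemes
\[
(\C^{2m}\times X_{S_p})^\wedge_0\cong(X_V)^\wedge_p.
\]
That is, $X_{S_p}$ is the transverse slice at $p$.
\end{enumerate}
\end{maintheorem*}

Since $X_{S_p}$ is a cone, part (3) confirms, for these varieties $X_V$, Kaledin's conjecture \cite{Kal06} that transverse slices are conical (cf.\ \cite{NO25} for a geometric approach).

Part (3) is the main point. The algebra $S_p$ is simple by construction, and a simple quotient can have a much smaller associated variety than the algebra it came from. So, a priori, $X_{S_p}$ is only some closed Poisson subvariety of the slice, possibly a point. We rule this out by comparing the Poisson algebra of $V$ with a space of rational curves of degree at most~$2$ in a leaf closure. The comparison uses only the following condition:
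\begin{itemize}
\item[(S)] For every symplectic leaf $Z\subset X_V$, the top exterior power of its symplectic form extends to a regular form on a resolution of the closure $\overline{Z}$.
\end{itemize}
This holds if $X_V$ has symplectic singularities, as then the normalisation of each $\overline{Z}$ has them too (\cite{Kal06}, Section~2). It also holds for unions of nilpotent orbit closures \cite{Pan91}, normal or not.

\begin{theorem*}
In the situation of the main theorem, assume \textup{(S)}. Then every irreducible component of $X_{S_p}$ has dimension $\dim X_V-2m$.
\end{theorem*}

\medskip

The closest earlier work is the preprint \cite{ZA26} on Zhu's algebra and $C_2$-cofiniteness. It works with simple M\"obius vertex algebras $\mathcal{A}_p$ with half-integral weights, proves a sharp character bound, and excludes oscillator factors in $\mathcal{A}_p$ by comparing characters at $t$ and $2t$. Sections~\ref{sec:tangent}--\ref{sec:free}, which prove parts (1) and (2), overlap with that work, and we claim no priority for their content. We have not compared the two constructions in detail, and we give complete proofs. To our knowledge, the determination of $X_{S_p}$ in Section~\ref{sec:slice} is new.

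We point out three limits of our results. The realisation $\iota$ is formal, whereas those in \cite{BMR19} live on Zariski open sets. We do not treat superalgebras. Finally, we assume (S) and do not derive it from the quasi-lisse property.

\subsection*{Outline}

In Section~\ref{sec:prelim} we recall associated varieties and self-dual M\"obius vertex algebras. In Section~\ref{sec:tangent} we attach a self-dual vertex algebra $W_p=\bg\otimes S_p$ to each point of an associated variety.

In Section~\ref{sec:chars} we compare the characters of $V$ and $W_p$. In Section~\ref{sec:free} we use this to construct a conformal vector of $W_p$ and the embedding $\iota$.

In Section~\ref{sec:slice} we determine the associated variety of $S_p$. Finally, in Section~\ref{sec:sl2} we check that for $\frsl_2$ we recover the Drinfeld-Sokolov reduction.

\subsection*{Notation}

Vertex algebras are purely even and defined over $\C$. We write $Y(a,z)=\sum_n a_{(n)}z^{-n-1}$ for the vertex operators and $\partial$ for the translation operator, and refer to \cite{LL04} for the standard identities. The composition of a functional $\varphi$ with an operator $x$ is written $\varphi x$. The $\beta\gamma$-system is generated in weight $1/2$.


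\section{Associated Varieties and Self-Duality}
\label{sec:prelim}

In this section, we fix our conventions and record some facts on two-point functions.

\subsection{Associated Varieties}

For a vertex algebra $V$, let $C_2(V)$ be the span of all $a_{(-2)}b$. The $(-1)$- and $(0)$-products make $R_V=V/C_2(V)$ into a Poisson algebra. If it is finitely generated, then $X_V$ denotes its reduced spectrum. A point $p\in X_V$, with maximal ideal $\frm_p\subset R_V$, is the same as a functional $\varphi\colon V\to\C$ with
\[
\varphi(\vac)=1,\qquad\varphi a_{(-1)}=\varphi(a)\varphi,\qquad\varphi a_{(n)}=0\text{ for }n\le-2.
\]
In particular, $\varphi\partial=0$.

Li's filtration $F^rV$ is spanned by the monomials $a^1_{(-n_1-1)}\cdots a^s_{(-n_s-1)}\vac$ with $n_i\ge0$ and $\sum n_i\ge r$. By \cite{Li05}, $\operatorname{gr}^FV$ is a commutative differential algebra generated by $R_V$, on which $a_{(-n-1)}$ acts as multiplication by $\partial^na/n!$.

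\subsection{M\"obius Vertex Algebras}

A vertex algebra $W=\bigoplus_{\Delta\in\frac12\Z_{\ge0}}W_\Delta$ is of CFT-type if $\wt(a_{(n)})=\wt(a)-n-1$, all $W_\Delta$ are finite-dimensional and $W_0=\C\vac$. The vacuum coefficient $\eps\colon W\to\C$ defines the origin $0\in X_W$. We call $W$ M\"obius if it carries an operator $L_1$ of weight $-1$ with
\begin{equation}\label{eq:L1}
[L_1,a_{(n)}]=(2\Delta-n-2)a_{(n+1)}+(L_1a)_{(n)}
\end{equation}
for $a\in W_\Delta$. Then $[L_1,\partial]=2L_0$, where $L_0$ is the grading operator.

Assume that $L_1W_1=0$. Then $W_\Delta=Q_\Delta\oplus\partial W_{\Delta-1}$, where $Q_\Delta=W_\Delta\cap\Ker L_1$ is the space of quasi-primary vectors. Since $\eps L_1=0$, induction on $n$ using \eqref{eq:L1} gives
\begin{equation}\label{eq:decay}
\eps a_{(n)}=0\quad\text{for }a\in Q_\Delta\text{ and }n<2\Delta-1.
\end{equation}
Set $\langle a,b\rangle=\eps Y(a,1)b$. On $W_\Delta$ this is the symmetric or skew-symmetric form $\eps a_{(2\Delta-1)}b$. By \eqref{eq:decay} and skew-symmetry, for $a\in Q_\Delta$ and $b\in Q_{\Delta'}$,
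\begin{equation}\label{eq:hankel}
\langle\partial^ia,\partial^jb\rangle=\delta_{\Delta,\Delta'}(-1)^i(2\Delta)_{i+j}\langle a,b\rangle,
\end{equation}
where $(x)_n=x(x+1)\cdots(x+n-1)$.

\begin{definition}
A M\"obius vertex algebra $W$ of CFT-type is self-dual if $L_1W_1=0$ and $\langle\cdot,\cdot\rangle$ is non-degenerate on every $Q_\Delta$.
\end{definition}

By \eqref{eq:hankel}, it is equivalent to ask for non-degeneracy on every $W_\Delta$. The form is then also non-degenerate on every $W_{\le n}$, because for $\Delta>0$ the Hankel matrices $((2\Delta)_{i+j})_{0\le i,j\le r}$ are moment matrices of a gamma distribution. Moreover, if $v\ne0$ has top component of weight $\Delta$, then
\begin{equation}\label{eq:lower}
w_{(2\Delta-1)}v=\vac\quad\text{for some }w\in W_\Delta.
\end{equation}
Hence, self-dual vertex algebras are simple. For a vertex operator algebra of CFT-type with integral weights, the definition is equivalent to the existence of a non-degenerate invariant bilinear form \cite{FHL93,Li94}.


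\section{The Tangent Algebra at a Point}
\label{sec:tangent}

In this section, $V$ is any vertex algebra with finitely generated $R_V$, and $p\in X_V$ is a point with functional $\varphi$. We filter $V$ by the rate at which fields decay at infinity in the background $\varphi$, and show that the associated graded is self-dual (cf.\ \cite{ZA26}).

\subsection{The Filtration}

For a Laurent polynomial $\bfa\in V[z^{\pm1}]$, set
\[
\ev(\bfa)=\varphi Y(\bfa(z),z)\in V^*((z^{-1})).
\]
Let $\calL$ be the space of those $\bfa$ for which $\ev(\bfa)$ has no positive powers of $z$. It contains $V[z^{-1}]$. Let $\mu\colon\calL\to V^*$ be the constant term of $\ev$, so that $\Ker\mu=z^{-1}\calL$. For $k\in\Z$, let $\calL_k\subset\calL$ consist of the elements of the form
\[
\bfa=\sum_{i\ge0}z^{k-i}a_i.
\]
We define $D^k=\{a_0\,|\,\bfa\in\calL_k\}$ and $M_k=\mu(\calL_k)$. Then $D^k\supset D^{k+1}$, $D^k=V$ for $k\le0$, $D^1=\Ker\varphi$ and $M_k=0$ for $k<0$. Moreover,
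\begin{equation}\label{eq:statefield}
D^k/D^{k+1}\cong\calL_k/(\calL_{k-1}+z^{-1}\calL_{k+1})\cong M_k/M_{k-1}.
\end{equation}

\begin{lemma}\label{lem:derivative}
For $\bfa\in\calL_k$, the element $\bfa^+=\sum_{i\ge0}(i+1)z^{k-2-i}a_{i+1}$ lies in $\calL_{k-2}$, and $\mu(\bfa^+)=-\mu(\bfa)\partial$. In particular, $a_i\in D^{k-2i}$ and $M_k\partial\subset M_{k-2}$.
\end{lemma}
\begin{proof}
Translation covariance and $\varphi\partial=0$ give $\ev(\partial_z\bfa)=\partial_z\ev(\bfa)+\ev(\bfa)\partial$. Hence, $\partial_z\bfa\in\calL$ and $\mu(\partial_z\bfa)=\mu(\bfa)\partial$. Now $\bfa^+=kz^{-1}\bfa-\partial_z\bfa$, and the last assertions follow by iteration.
\end{proof}

\begin{lemma}\label{lem:product}
Let $\bfa\in\calL_k$ and $\bfb\in\calL_l$.
\begin{enumerate}
\item For $n\in\Z$ there is $\bfc_n\in\calL_{k+l-2n-2}$ whose first two coefficients are
\[
a_{0(n)}b_0\quad\text{and}\quad a_{1(n)}b_0+a_{0(n)}b_1+(k-n-2)a_{0(n+1)}b_0.
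\]
In particular, $(D^k)_{(n)}D^l\subset D^{k+l-2n-2}$.
\item The Laurent polynomial $\mu(\bfa)\e^{w\partial}\bfb(w)$ has degree at most $(k+l)/2$.
\end{enumerate}
\end{lemma}
\begin{proof}
Fix $v\in V$. By locality, for large $N$ the series
\[
G(z,w)=(z-w)^N\varphi Y(\bfa(z),z)Y(\bfb(w),w)v
\]
does not depend on the order of the two fields. Comparing both orders, we see that $G$ is a Laurent polynomial of degree at most $N$ in each variable. So $G=(zw)^NH(z^{-1},w^{-1})$ for a polynomial $H$. By associativity,
\[
G(w+x,w)=x^N\varphi Y\bigl(Y(\bfa(w+x),x)\bfb(w),w\bigr)v
\]
in $\C[w^{\pm1}]((x))$. We substitute $x=sw^2/(1-sw)$. Then $z=w+x$ satisfies $z^{-1}=w^{-1}-s$ and $x=szw$. Define $\bfc_n$ by $Y(\bfa(w+x),x)\bfb(w)=\sum_n\bfc_n(w)s^{-n-1}$. We obtain
\begin{equation}\label{eq:H}
H(w^{-1}-s,w^{-1})=\sum_ns^{N-n-1}\varphi Y(\bfc_n(w),w)v.
\end{equation}
As $v$ was arbitrary, $\bfc_n\in\calL$. Expanding the definition gives
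\[
\bfc_n(w)=\sum_{i,j\ge0}\sum_{r\ge n}(-1)^{r-n}\binom{r+1-k+i}{r-n}w^{k+l-i-j-r-n-2}a_{i(r)}b_j,
\]
which proves (1).

Now take $v=\vac$. A term $s^{N-n-1}w^{-d}$ occurring in \eqref{eq:H} has $d\ge0$ and $d\ge2n+2-k-l$, and hence $d\ge n+1-(k+l)/2$. So all monomials of $H$ have total degree at least $N-(k+l)/2$. Since $H(0,w^{-1})=w^{-N}\mu(\bfa)\e^{w\partial}\bfb(w)$, this proves~(2).
\end{proof}

\begin{definition}
The tangent algebra of $V$ at $p$ is the graded vertex algebra $W=W_p$ with weight spaces $W_{k/2}=D^k/D^{k+1}$ and the induced $(n)$-products.
\end{definition}

By Lemma~\ref{lem:product}, $F^rV\subset D^{2r}$, and
\begin{equation}\label{eq:monomial}
a^1_{(-n_1-1)}\cdots a^s_{(-n_s-1)}\vac\in D^{\sum(2n_i+1)}\quad\text{for }a^i\in\Ker\varphi,\ n_i\ge0.
\end{equation}

\begin{lemma}\label{lem:span}
If the images of $x^1,\dots,x^r\in\Ker\varphi$ span $\frm_p/\frm_p^2$, then $V/D^k$ is spanned by the ordered monomials \eqref{eq:monomial} in the $x^i$ with $\sum(2n_i+1)<k$. In particular, $W$ is of CFT-type.
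\end{lemma}
\begin{proof}
Let $I\subset\operatorname{gr}^FV$ be the differential ideal generated by $\frm_p$. It has codimension one, and the $\partial^nx^i$ span $I/I^2$. Hence, they generate $\operatorname{gr}^FV/I^k$ as an algebra. By \eqref{eq:monomial}, homogeneous elements of $I^k$ lift to $D^k$. So $F^jV$ is spanned by ordered monomials modulo $D^k+F^{j+1}V$. We iterate until $F^jV\subset D^k$.
\end{proof}

\subsection{Self-Duality}

\begin{lemma}\label{lem:dual}
For all $k$, we have $M_k=(V/D^{k+1})^*$.
\end{lemma}
\begin{proof}
Both sides have the same finite dimension by \eqref{eq:statefield}. We show by induction on $k$ that $\nu\in M_k$ vanishes on $D^{k+1}$, the case $k<0$ being trivial. Let $\bfb\in\calL_{k+1}$. By Lemma~\ref{lem:product}~(2), the coefficient of $w^{k+1}$ in $\nu\e^{w\partial}\bfb(w)$ vanishes, i.e.\ $\sum_{j\ge0}\nu\partial^jb_j/j!=0$. For $j\ge1$ we have $\nu\partial^j\in M_{k-2j}$ and $b_j\in D^{k+1-2j}$, so these terms vanish by induction. Hence, $\nu(b_0)=0$.
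\end{proof}

\begin{theorem}\label{thm:tangent}
The tangent algebra $W$ is a self-dual M\"obius vertex algebra. If $2m$ is the rank of the Poisson bracket at $p$, then $W\cong\bg\otimes S_p$, where $S_p$ is self-dual and has no vectors of weight $1/2$.
\end{theorem}
\begin{proof}
For $\bfa\in\calL_k$, let $\bar{a}_i\in W_{k/2-i}$ be the class of $a_i$, and set $L_1\bar{a}_0=\bar{a}_1$. This is well-defined. Indeed, if $\bar{a}_0=0$, then $\bfa\in\calL_{k-1}+z^{-1}\calL_{k+1}$, and so $a_1\in D^{k-1}$. Lemma~\ref{lem:product}~(1) gives \eqref{eq:L1}, and Lemma~\ref{lem:derivative} gives $\bar{a}_i=L_1^i\bar{a}_0/i!$. For $k=2$, evaluating $\ev(\bfa)$ on $\vac$ shows that $\varphi(a_1)=0$. Thus, $L_1W_1=0$.

Let $\bar{a}_0\ne0$ be quasi-primary. By \eqref{eq:statefield}, $\mu(\bfa)\notin M_{k-1}$. By Lemma~\ref{lem:dual}, there is $b\in D^k$ with
\[
0\ne\mu(\bfa)b=\sum_{i\ge0}\varphi a_{i(k-i-1)}b=\sum_{i\ge0}\eps\bar{a}_{i(k-i-1)}\bar{b}=\langle\bar{a}_0,\bar{b}\rangle.
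\]
By \eqref{eq:hankel}, we may replace $\bar{b}$ by its quasi-primary part. So $W$ is self-dual.

For $a,b\in\Ker\varphi$, the classes in $W_{1/2}$ satisfy $\bar{a}_{(0)}\bar{b}=\{a,b\}(p)\vac$. This form is non-degenerate, so $W_{1/2}$ has dimension $2m$ and generates $\bg$. Such a subalgebra is a tensor factor, with complement its commutant $S_p$ \cite{GS88}. By \eqref{eq:L1}, $L_1$ preserves $S_p$. Finally, $S_p$ is orthogonal to $(\bg)_{>0}\otimes S_p$, and hence self-dual.
\end{proof}


\section{Characters}
\label{sec:chars}

In the following, we compare the characters of $V$ and $W_p$. For quasi-lisse $V$, we deduce that $W_p$ has no quasi-primary field of positive weight whose $(0)$-mode vanishes.

\medskip

For $W$ of CFT-type and $t>0$, set
\[
\chi_W(t)=\sum_\Delta\dim W_\Delta\,\e^{-t\Delta},\qquad\ceff(W)=\limsup_{t\to0}\frac{6t}{\pi^2}\log\chi_W(t).
\]
We use the following elementary observation twice.

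\begin{lemma}\label{lem:major}
Let $(\lambda_i)$ be a family of non-negative reals with finitely many members below any bound. Suppose that for every real $n$ there are linearly independent homogeneous vectors in $W$, indexed by those $i$ with $\lambda_i\le n$, whose weights $d_i$ satisfy $\sum d_i\le\sum_{\lambda_i\le n}\lambda_i$. Then $\chi_W(t)\ge\sum_i\e^{-t\lambda_i}$.
\end{lemma}
\begin{proof}
With $x_+=\max(x,0)$, we have $\sum_\Delta\dim W_\Delta(n-\Delta)_+\ge\sum(n-d_i)\ge\sum_i(n-\lambda_i)_+$. Integrate against $t^2\e^{-tn}\,dn$.
\end{proof}

\subsection{Comparison with the Tangent Algebra}

\begin{proposition}\label{prop:compare}
Let $V$ be self-dual and strongly finitely generated, and let $W=W_p$. Then $\chi_V\le\chi_W$ and $\ceff(W)=\ceff(V)<\infty$.
\end{proposition}
\begin{proof}
The ideal $\bigcap_kD^k$ is proper, and hence zero. Take a homogeneous basis $e_i$ of $V_{\le n}$, with weights $\lambda_i$, and let $g(z)=\det(\varphi Y(e_i,z)e_j)$. Each entry is $\langle e_i,e_j\rangle z^{-\lambda_i-\lambda_j}$ plus higher powers of $z$. So $z^{-2\sum\lambda_i}$ occurs in $g$.

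Now take a basis $f_i\in D^{2d_i}$ of $V_{\le n}$ whose classes in $W$ are linearly independent. By Lemma~\ref{lem:product}, $\varphi Y(f_i,z)f_j$ has degree at most $-d_i-d_j$. So $g$ has degree at most $-2\sum d_i$. Therefore, $\sum d_i\le\sum\lambda_i$, and Lemma~\ref{lem:major} gives $\chi_V\le\chi_W$.

For the opposite estimate, choose homogeneous generators $a^1,\dots,a^r$ of $R_V$ with weights in $(0,K]$. The standard monomials for a monomial order form a basis $\mathcal{B}$ of $\operatorname{gr}^FV$, consisting of monomials in the $\partial^na^i$ and closed under taking divisors. In particular, $\ceff(V)\le r$. By the divisor property, we still get a basis if we replace $a^i$ by $a^i-\varphi(a^i)\vac$. Its lifts span every $V/F^jV$, and hence every $V/D^k$. Give $\partial^na^i$ the degree $n+\frac12$. Then \eqref{eq:monomial} shows that $\chi_W(t)\le\sum_{b\in\mathcal{B}}\e^{-t\deg b}$.

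Given $0<\theta<1$, choose $n_0$ with $n+\frac12\ge\theta(n+K)$ for $n\ge n_0$. Deleting the factors with $n<n_0$ maps $\mathcal{B}$ to itself. Thus,
\[
\chi_W(t)\le(1-\e^{-t/2})^{-rn_0}\chi_V(\theta t),
\]
and $\ceff(W)\le\ceff(V)/\theta$. Let $\theta\to1$.
\end{proof}

\subsection{Upper Bounds}

For the next two statements, compare Section~7 of \cite{ZA26}.

\begin{lemma}\label{lem:cardy}
If $W$ is self-dual, then $\chi_W(2t)^2\le\chi_W(t)$. Consequently, $\chi_W(t)\le\exp(\pi^2\ceff(W)/6t)$.
\end{lemma}
\begin{proof}
Fix a basis of $W$ consisting of a homogeneous basis of quasi-primary vectors and their non-zero derivatives. Let $I$ be the set of pairs $(a,b)$ of basis vectors with $\wt a+\wt b\le n$, and set $\sigma=\sum_I\wt a=\sum_I\wt b$. Consider the rational function
\[
F=\det\bigl(\eps Y(a,z_1)Y(b,z_2)Y(c,z_3)Y(d,z_4)\vac\bigr)_{(a,b),(c,d)\in I}.
\]
For $z_1=z_3+x$ and $z_2=z_4+x$, the coefficient of $x^{-4\sigma}$ in $F$ is $\det(\langle a,c\rangle\langle b,d\rangle)$. This is non-zero. Indeed, as $\langle\cdot,\cdot\rangle$ is non-degenerate on each $W_{\le j}$, it becomes block diagonal after triangular changes of basis in its two arguments, and these preserve the span of $I$ in $W\otimes W$. Hence, $F\ne0$.

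View $F$ as a function of $z_1$. Its poles at $z_3$ and $z_4$ have order at most $2\sigma$. For $a\in Q_\Delta$, the row $(a,b)$ is $O(z_1^{-2\Delta})$ at infinity by \eqref{eq:decay}. By unitriangular row operations, we may replace the row $(\partial^ia,b)$ by the result of applying $z_1^{-2\Delta-2i}(z_1^2\partial_{z_1})^iz_1^{2\Delta}$ to the row $(a,b)$, which is $O(z_1^{-2\Delta-2i})$. So $F$ vanishes to order at least $2\sigma$ at infinity. It follows that its order at $z_1=z_2$ is at most $2\sigma$.

On the other hand, set $x=z_1-z_2$. The row $(a,b)$ is $x^{-\wt a-\wt b}$ times the row obtained by inserting $x^{L_0}Y(a,1)b$ at $z_2$. As $F\ne0$, the vectors $Y(a,1)b\in\overline{W}$ are linearly independent. Choose a basis of their span with linearly independent lowest components, of weights $d_i$. Then the order of $F$ at $x=0$ is at least $\sum d_i-2\sigma$. Therefore, $\sum d_i\le\sum_I2(\wt a+\wt b)$, and Lemma~\ref{lem:major} gives the first assertion. It implies that $t\log\chi_W(t)$ does not decrease when $t$ is halved, which gives the second.
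\end{proof}

\begin{lemma}\label{lem:oscillator}
Let $W$ be self-dual with $\ceff(W)<\infty$. Suppose that $0\ne u\in Q_\Delta$ with $\Delta\ge1$ satisfies $u_{(0)}=0$. Then $\chi_W(t)\exp(-\pi^2\ceff(W)/6t)\to0$ as $t\to0$.
\end{lemma}
\begin{proof}
By \eqref{eq:L1}, $u_{(n)}=0$ for $0\le n\le2\Delta-2$. Hence, for $w\in W_\Delta$,
\begin{equation}\label{eq:heis}
[u_{(j)},w_{(n)}]=\binom{j}{2\Delta-1}\langle u,w\rangle\delta_{j+n,2\Delta-2}.
\end{equation}
Choose $v\in W_\Delta$ with $\langle u,v\rangle=1$, taking $v\in\C u$ if possible. Let $C=\bigcap_{j\ge0}\Ker u_{(j)}$ be the commutant of $u$, a M\"obius subalgebra. Set $N=\sum_{n\ge1}u_{(-n)}W$ and $P(t)=\prod_{n\ge0}(1-\e^{-t(\Delta+n)})^{-1}$.

If $x$ raises weights, $y$ lowers weights and $[y,x]$ is a non-zero scalar, then any non-negatively graded space on which they act is $\C[x]\otimes\Ker y$. We apply this successively to the pairs $(v_{(-n)},u_{(2\Delta-2+n)})$ for $n\ge1$, passing to the kernel each time. This shows that
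\begin{equation}\label{eq:pbw}
W=\bigoplus_{i_1,i_2,\ldots}v_{(-1)}^{i_1}v_{(-2)}^{i_2}\cdots C\quad\text{and}\quad\chi_W=P\chi_C.
\end{equation}
Using the pairs $(u_{(-n)},v_{(2\Delta-2+n)})$ and passing to the cokernel each time, we get $\chi_W=P\chi_{W/N}$. In both cases, \eqref{eq:heis} ensures that the later pairs act on the earlier kernels and cokernels.

The formula for normally ordered products gives $\langle N,C\rangle=0$. Comparing dimensions, $C$ and $N$ are orthogonal complements in each weight. So the radical of the form on each weight space of $C$ is its intersection with $N$.

If $v\in\C u$, then $C\cap N=0$ by \eqref{eq:pbw}, and we set $U=C$. Otherwise, $\langle u,u\rangle=0$, so $u$ is a central element of $C$. The $u_{(-n)}$ commute with the $v_{(-j)}$ for $n,j\ge1$, and \eqref{eq:pbw} gives $C\cap N=\sum_{n\ge1}u_{(-n)}C$. This is an $L_1$-stable ideal of $C$, and we let $U$ be the quotient. The second family of pairs now preserves $C$, so $\chi_C=P\chi_U$.

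In both cases, $U$ is self-dual and $\chi_W=P^e\chi_U$ with $e\in\{1,2\}$. As $t\to0$, the product $P(t)$ is asymptotic to a constant times $t^{\Delta-1/2}\exp(\pi^2/6t)$. Hence, $\ceff(U)=\ceff(W)-e$, and the assertion follows from Lemma~\ref{lem:cardy} for $U$.
\end{proof}

\subsection{The Quasi-Lisse Case}

From now until the end of Section~\ref{sec:slice}, $V$ is as in the main theorem and $W=W_p$.

\begin{corollary}\label{cor:nocentral}
If $u\in W$ is quasi-primary of positive weight and $u_{(0)}=0$, then $u=0$.
\end{corollary}
\begin{proof}
In weight $1/2$ this follows from self-duality. For higher weights, by Proposition~\ref{prop:compare} and Lemma~\ref{lem:oscillator}, it suffices to show that $\chi_V(t)\exp(-\pi^2\ceff(V)/6t)$ does not tend to zero.

By \cite{AK18}, the normalised character of a quasi-lisse vertex operator algebra satisfies a monic modular linear differential equation of weight $0$. The solution space is stable under $\mathrm{SL}_2(\Z)$, and the equation is regular singular at $q=0$. We apply $\tau\mapsto-1/\tau$ and collect the leading terms of the Frobenius expansion. With $y=4\pi^2/t$, this gives
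\[
\chi_V(t)=\e^{\rho y}y^j\bigl(g(y)+o(1)\bigr),
\]
where $\rho$ is real, $j\ge0$ and $g$ is a non-zero trigonometric polynomial with real frequencies. As $g$ is bounded and does not tend to zero, $\ceff(V)=24\rho$, and the claim follows.
\end{proof}


\section{Free-Field Realisation}
\label{sec:free}

In this section, we use the conformal vector $T$ of $V$ to split the filtration $D$. This proves parts (1) and (2) of the main theorem.

\begin{lemma}\label{lem:conformal}
There is $T'\in D^4$ with $T'_{(0)}=\partial$ whose class $\omega\in W_2$ is a conformal vector of $W$, with $\omega_{(1)}=L_0$ and $\omega_{(2)}=L_1$.
\end{lemma}
\begin{proof}
Start with $T'=T-\varphi(T)\vac\in D^1$. Subtracting a derivative does not change $T'_{(0)}=\partial$. So, if $T'\in D^k$, we may assume that its class $u\in W_{k/2}$ is quasi-primary. For $k\le3$ we have $\partial D^l\subset D^{l+2}\subset D^{k+l-1}$, which means that $u_{(0)}=0$. Then $u=0$ by Corollary~\ref{cor:nocentral}, i.e.\ $T'\in D^{k+1}$.

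We arrive at $T'\in D^4$ with quasi-primary class $\omega$ and $\omega_{(0)}=\partial$. By \eqref{eq:L1}, $2\omega_{(1)}=[L_1,\partial]=2L_0$ and $\omega_{(2)}=[L_1,L_0]=L_1$. Together with $\omega_{(3)}\omega\in\C\vac$, this gives the Virasoro relations.
\end{proof}

Subtracting the conformal vector of $\bg$ from $\omega$, we obtain one of $S_p$. Part (2) of the main theorem follows from Proposition~\ref{prop:compare}, since $t\log\chi_{\beta\gamma}(t)\to\pi^2/3$.

\begin{theorem}\label{thm:embedding}
There is an embedding $\iota\colon V\to\overline{W}$ with dense image that preserves the vacuum and all $(n)$-products. The algebras $W$ and $S_p$ are quasi-lisse, and $\iota$ induces a surjection of Poisson algebras from the completion of $R_V$ at $p$ onto $\overline{R}_W=\prod_\Delta(R_W)_\Delta$.
\end{theorem}
\begin{proof}
The operator $\Theta=T'_{(1)}$ preserves $D^k$ and acts on $D^k/D^{k+1}$ by $k/2$. Its eigenspaces therefore identify $\varprojlim V/D^k$ with $\overline{W}$. The $(n)$-products extend continuously to this completion by Lemma~\ref{lem:product}. Since $T'_{(0)}=\partial$,
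\[
\Theta(a_{(n)}b)=(\Theta a)_{(n)}b+a_{(n)}\Theta b-(n+1)a_{(n)}b.
\]
So products of eigenvectors are eigenvectors of the expected weight, and the identification preserves all products. The resulting map $\iota$ has dense image, and it is injective because $V$ is simple.

It induces a Poisson homomorphism $R_V\to\overline{R}_W$ with dense image. If $\frm_0\subset R_W$ is the ideal of the origin, then every truncation of the graded space $\frm_0/\frm_0^2$ is a quotient of $\frm_p/\frm_p^2$. Hence, $R_W$ is finitely generated, $\overline{R}_W$ is its completion at $0$, and the map of completions is surjective.

An affine Poisson variety has finitely many leaves if and only if, for each $r$, the locus where the bracket has rank at most $r$ has dimension at most $r$ (cf.\ \cite{BG03}, Section~3). These loci are cut out by minors of the matrix of brackets of generators. For $X_W$ they are cones, whose completions at $0$ are closed in the completions at $p$ of the corresponding loci for $X_V$. So $X_W=\C^{2m}\times X_{S_p}$ has finitely many leaves.
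\end{proof}


\section{Associated Variety of the Transverse Algebra}
\label{sec:slice}

We now show that no dimension is lost in passing from $V$ to $W$. The modes of a vertex algebra, acting on a point of its associated variety, produce a space of arcs through that point. Self-duality of $V$ forces many of these arcs to be polynomial curves of low degree, while a small leaf closure contains few such curves.

\subsection{Arcs from Modes}
\label{sec:arcs}

Let $U$ be a vertex algebra with finitely generated $R_U$, let $A$ be a commutative algebra, and let $\psi\colon U\to A$ be induced by an algebra homomorphism $R_U\to A$. Define $\calM_j(\psi)\subset\Hom_\C(U,A)$ as the $A$-span of the maps
\begin{equation}\label{eq:word}
\psi\,a^1_{(n_1)}\cdots a^s_{(n_s)}\quad\text{with}\quad\textstyle\sum(n_i+1)\le j.
\end{equation}
By the commutator formula, exchanging two adjacent modes changes \eqref{eq:word} by shorter expressions of smaller degree $\sum(n_i+1)$. Moving the negative modes to the left, we see that it suffices to take $n_i\ge0$. In particular, $\calM_j(\psi)=0$ for $j<0$.

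The modes act on $\calG(\psi)=\bigoplus_j\calM_j(\psi)/\calM_{j-1}(\psi)$ by commuting operators, with cyclic vector $\psi$. Thus, $\calG(\psi)$ is a graded commutative $A$-algebra, in which the class of \eqref{eq:word} is the product of the classes $[\psi a^i_{(n_i)}]$ of degree $n_i+1$. Set
\[
\alpha(a)=\sum_{n\ge-1}[\psi a_{(n)}]\,x^{n+1}\in\calG(\psi)[[x]].
\]
The formula for normally ordered products gives $\alpha(a_{(-1)}b)=\alpha(a)\alpha(b)$, and $(\partial a)_{(n)}=-na_{(n-1)}$ gives $\alpha(\partial a)=0$. So we obtain an algebra homomorphism
\[
\alpha\colon R_U\longrightarrow\calG(\psi)[[x]]
\]
with constant term $\psi$. The coefficients of the images of generators of $R_U$ generate $\calG(\psi)$ over $A$. Hence, each $\calM_j(\psi)$ is a finitely generated $A$-module.

\begin{proposition}\label{prop:many}
Let $K\supset\C$ be a field and $\psi\colon R_V\to K$ a homomorphism. Let $\calJ\subset\calG(\psi)$ be the ideal generated by the coefficients of $x^n$ in $\alpha(a)$, for homogeneous $a\in V$ and $n>2\wt a$. Then $\calG(\psi)/\calJ$ is a finitely generated $K$-algebra of dimension at least $\dim X_V$.
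\end{proposition}
\begin{proof}
Finite generation is clear. Let $(\cdot,\cdot)$ be the non-degenerate invariant form of $V$. By \cite{FHL93}, for $a\in V_\Delta$,
\[
(a_{(n)}v,w)=(-1)^\Delta\sum_{j\ge0}\frac{1}{j!}\bigl(v,(L_1^ja)_{(2\Delta-n-j-2)}w\bigr).
\]
Hence, the graded subspace $E=C_2(V)^\perp$ is annihilated by all $a_{(n)}$ with $n\ge2\wt a$. It has the same graded dimension as $R_V$.

By \eqref{eq:lower}, applied over $K$, no non-zero vector in $E_{\le N}\otimes K$ is annihilated by all of $\calM_{2N}(\psi)$. So the restriction map
\[
\calM_{2N}(\psi)\longrightarrow\Hom_\C(E_{\le N},K)
\]
is surjective. Its kernel contains $\nu a_{(n)}$ whenever $n\ge2\wt a$ and $\nu\in\calM_{2N-n-1}(\psi)$. The classes of these elements span $\calJ_{\le2N}$. Therefore,
\[
\dim_\C(R_V)_{\le N}\le\dim_K(\calG(\psi)/\calJ)_{\le2N}
\]
for all $N$. Comparing the orders of polynomial growth proves the assertion.
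\end{proof}

\subsection{Curves in a Leaf Closure}

Let $Z\subset X_V$ be a leaf of dimension $2k$. As there are finitely many leaves, $Z$ is a smooth, locally closed subvariety \cite{BG03}, stable under the $\C^\times$-action. The Poisson bracket has weight $-1$. So the $k$-th power $\Omega$ of the symplectic form of $Z$ has weight $k$.

Let $\calC$ be the scheme of morphisms $\kappa\colon\mathbb{A}^1\to\overline{Z}$ such that $f\circ\kappa$ has degree at most $2\wt f$ for every homogeneous $f\in\C[\overline{Z}]$. It is affine and of finite type. The following count is modelled on the usual one for free rational curves \cite{Kol96}.

\begin{proposition}\label{prop:few}
Assume \textup{(S)}. Then the fibre of $\calC\to\overline{Z}$, $\kappa\mapsto\kappa(0)$, over the generic point has dimension at most $\dim Z$.
\end{proposition}
\begin{proof}
Let $C$ be the smooth locus of a reduced irreducible component of $\calC$ that dominates $\overline{Z}$. We have to show that $\dim C\le4k$.

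Consider the two maps $C\times\mathbb{A}^1\to\overline{Z}$ given by
\[
(\kappa,x)\mapsto\kappa(x)\quad\text{and}\quad(\kappa,x)\mapsto x^2\cdot\kappa(1/x).
\]
The second is a morphism because of the degree bounds, and both are dominant. Each lifts to a resolution of $\overline{Z}$ outside a subset of codimension at least two. By (S), the pullbacks of $\Omega$ along both maps are regular.

Choose $\kappa\in C$ such that $\kappa(0)\in Z$ and $T_\kappa C\to T_{\kappa(0)}Z$ is surjective. A vector $\delta\in T_\kappa C$ defines a rational section of $\kappa^*TZ$, and this section determines $\delta$. For $\delta_1,\dots,\delta_{2k}\in T_\kappa C$, set $g(x)=\Omega(\delta_1(x),\dots,\delta_{2k}(x))$. The two regularity statements say that $g(x)$ and $x^{2k}g(1/x)$ are polynomials. Thus, $\deg g\le2k$.

The map $T_\kappa C\otimes\calO\to\kappa^*TZ$ is surjective near $x=0$. It defines a morphism from $\mathbb{P}^1$ to a Grassmannian, i.e.\ a quotient bundle $\mathcal{E}$ of $T_\kappa C\otimes\calO_{\mathbb{P}^1}$ of rank $2k$. The polynomials $g$ are its Pl\"ucker coordinates, so $\deg\mathcal{E}\le2k$. As $\mathcal{E}$ is globally generated and $T_\kappa C$ injects into its global sections,
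\[
\dim C\le h^0(\mathcal{E})=\deg\mathcal{E}+2k\le4k.\qedhere
\]
\end{proof}

\subsection{The Dimension Count}

Fix an irreducible component $X'$ of $X_W$. It is a conical Poisson subvariety. Let $A=\prod_\Delta\C[X']_\Delta$, a complete Noetherian local domain, and let $K$ be its field of fractions. Consider the natural map $\psi_W\colon W\to A$ and the composition
\[
\psi\colon V\xrightarrow{\ \iota\ }\overline{W}\longrightarrow A.
\]
We write $\psi_K$ for $\psi$ viewed as a map to $K$.

The kernel of $R_V\to A$ is a prime Poisson ideal, so it defines the closure of a leaf $Z\subset X_V$. If $a^1,\dots,a^r$ generate $R_V$, then $\dim Z$ is the rank over $K$ of the matrix $(\{\psi(a^i),\psi(a^j)\})$. The $\psi(a^i)$ are power series in generators of $\C[X']$. By the chain rule, this rank is at most the generic rank of the bracket of $X'$. Hence,
\begin{equation}\label{eq:dimZ}
\dim Z\le\dim X'.
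\end{equation}
The next lemma says that the arcs produced at $\psi_K$ stay inside $\overline{Z}$.

\begin{lemma}\label{lem:trapped}
If $f\in R_V$ vanishes on $Z$, then all coefficients of $\alpha(f)$ are nilpotent in $\calG(\psi_K)$.
\end{lemma}
\begin{proof}
We first identify $\calG(\psi)$ with $\calG(\psi_W)$. The construction of Section~\ref{sec:arcs} for $W\to\C[X']$ yields finitely generated graded $\C[X']$-modules, and these generate the modules $\calM_j(\psi_W)$ over $A$. In particular, the elements of $\calM_j(\psi_W)$ extend continuously to $\overline{W}$. So they are determined by their restrictions to the dense subspace $\iota(V)$.

Fix $n_1,\dots,n_s$ with $\sum(n_i+1)\le j$. For homogeneous $w^i\in W$, the element
\begin{equation}\label{eq:wordW}
\psi_W\,w^1_{(n_1)}\cdots w^s_{(n_s)}
\end{equation}
is homogeneous of weight $\sum(\wt w^i-n_i-1)$. Hence, it tends to zero in the adic topology of $\calM_j(\psi_W)$ as $\sum\wt w^i\to\infty$. This module is finitely generated over $A$, and therefore complete. It follows that \eqref{eq:wordW} lies in $\calM_j(\psi_W)$ for all $w^i\in\overline{W}$, and depends continuously on the $w^i$. By density and Nakayama's lemma, the elements \eqref{eq:wordW} with $w^i\in\iota(V)$ generate $\calM_j(\psi_W)$.

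Restriction along $\iota$ thus identifies $\calM_j(\psi_W)$ with $\calM_j(\psi)$. By continuity, the class of \eqref{eq:wordW} is the product of the classes $[\psi_Ww^i_{(n_i)}]$ for all $w^i\in\overline{W}$. So $\calG(\psi_W)\cong\calG(\psi)$ as algebras. Moreover, the map $\alpha$ of $W$ extends to an algebra homomorphism $\bar\alpha\colon\overline{R}_W\to\calG(\psi)[[x]]$, and the map $\alpha$ of $V$ is $\bar\alpha\circ\iota$.

Let $\mathfrak{p}\subset R_W$ be the minimal prime of $X'$. There are $g\in R_W\setminus\mathfrak{p}$ and $N\ge1$ with $g\mathfrak{p}^N=0$. Since $\iota(f)\in\mathfrak{p}\overline{R}_W$, we get $\bar\alpha(g)\alpha(f)^N=0$. Now pass to $\calG(\psi_K)=\calG(\psi)\otimes_AK$. There the constant term $\psi_W(g)$ of $\bar\alpha(g)$ is invertible, so $\alpha(f)^N=0$. Hence, the coefficients of $\alpha(f)$ lie in every prime ideal.
\end{proof}

\begin{theorem}\label{thm:dimension}
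Assume \textup{(S)}. Then every irreducible component of $X_W=\C^{2m}\times X_{S_p}$ has dimension $\dim X_V$.
\end{theorem}
\begin{proof}
Let $B$ be the quotient of $\calG(\psi_K)/\calJ$ by its nilradical. By Lemma~\ref{lem:trapped}, $\alpha$ induces a homomorphism $\C[\overline{Z}]\to B[x]$. It satisfies the degree bounds defining $\calC$, its constant term is $\psi_K$, and its coefficients generate $B$ over $K$. So $\operatorname{Spec}B$ is a closed subscheme of the fibre of $\calC\to\overline{Z}$ at the $K$-point $\psi_K$, which lies over the generic point. Propositions~\ref{prop:many} and~\ref{prop:few}, together with \eqref{eq:dimZ}, give
\[
\dim X_V\le\dim B\le\dim Z\le\dim X'.
\]
The opposite inequality holds by Theorem~\ref{thm:embedding}.
\end{proof}

\begin{proof}[Proof of part \textup{(3)} of the main theorem]
If $X_V$ has symplectic singularities, then (S) holds and $X_V$ is normal. So $\widehat{\calO}_{X_V,p}$ is a domain. By Theorem~\ref{thm:embedding}, it surjects onto the reduced Poisson algebra $\widehat{\calO}_{X_W,0}$, which has dimension $\dim X_V$ by Theorem~\ref{thm:dimension}. A proper quotient would have smaller dimension, so this map is an isomorphism.
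\end{proof}


\section{\texorpdfstring{$\frsl_2$}{sl2} Case: Inverse Drinfeld-Sokolov Reduction}
\label{sec:sl2}

In this section, we show that $S_p$ can be read off from any sufficiently non-degenerate free-field realisation, and apply this to the simplest example.

\begin{proposition}\label{prop:recognise}
Let $\pi\colon V\to F\otimes L$ be a homomorphism of vertex algebras, where $R_V$, $R_F$ and $R_L$ are finitely generated and $L$ is self-dual. Let $y\in X_F$ be a point at which the Poisson bracket is non-degenerate on $\frm_y/\frm_y^2$, and let $p\in X_V$ be the image of $(y,0)$. If $\pi$ is surjective on the cotangent spaces at these points, then $S_p\cong L$.
\end{proposition}
\begin{proof}
Set $U=F\otimes L$, with its filtration $D$ at $(y,0)$. By Lemma~\ref{lem:span}, $\pi(V)$ is dense in $U$. The functionals $\varphi a_{(n)}$ on $U$ are continuous by Lemma~\ref{lem:product}, so $\calL(V)=\pi^{-1}(\calL(U))$. The same lemma shows that $z^iD^{2k}(U)\subset\calL(U)$ for $i\le k$. Hence, the lower coefficients of an element of $\calL_k(U)$ can be chosen in $\pi(V)$. It follows that $D^k(V)=\pi^{-1}(D^k(U))$, so $V$ and $U$ have the same tangent algebra.

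Let $2m=\dim\frm_y/\frm_y^2$. The tangent algebra of $F$ contains $\bg$ by Theorem~\ref{thm:tangent}, and is no larger by Lemma~\ref{lem:span}. By \eqref{eq:decay} and Lemma~\ref{lem:product},
\[
\sum_\Delta D^{k-2\Delta}(F)\otimes L_\Delta\subset D^k(U).
\]
The filtration on the left has the simple associated graded $\bg\otimes L$. So the induced map of associated graded algebras is injective, which forces the two filtrations to agree. Hence, $W_p\cong\bg\otimes L$ whenever the hypotheses hold. If $L$ has vectors of weight $1/2$, they generate a further $\beta\gamma$-factor, and the assertion is to be read with this factor moved from $L$ to $F$.
\end{proof}

Let $k+2=u/v$ with coprime integers $u,v\ge2$. The associated variety of $L_k(\frsl_2)$ is the nilpotent cone \cite{Ara15}. Adamovi\'c \cite{Ada19} constructed an embedding
\[
L_k(\frsl_2)\hookrightarrow\Pi\otimes L(c_{u,v},0),
\]
where $\Pi$ is the half-lattice vertex algebra, with $R_\Pi=\C[e^{\pm1},h]$, and $L(c_{u,v},0)$ is the Virasoro minimal model, with conformal vector $\omega$. On the Poisson algebras, it is given by $e\mapsto e$, $h\mapsto h$ and $f\mapsto((k+2)\omega-h^2/4)e^{-1}$. This is surjective on all cotangent spaces, and the non-zero nilpotent elements are all conjugate. We conclude:

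\begin{corollary}
For $V=L_k(\frsl_2)$ and any non-zero $p\in X_V$, the algebra $S_p$ is the minimal model $L(c_{u,v},0)$, i.e.\ the Drinfeld-Sokolov reduction of $V$.
\end{corollary}


\begin{thebibliography}{KRW03}

\bibitem[Ada19]{Ada19}
D.~Adamovi\'c.
Realizations of simple affine vertex algebras and their modules: the cases $\widehat{sl(2)}$ and $\widehat{osp(1,2)}$.
\emph{Comm. Math. Phys.} 366, 2019.

\bibitem[Ara12]{Ara12}
T.~Arakawa.
A remark on the $C_2$-cofiniteness condition on vertex algebras.
\emph{Math. Z.} 270, 2012.

\bibitem[Ara15]{Ara15}
T.~Arakawa.
Associated varieties of modules over Kac-Moody algebras and $C_2$-cofiniteness of W-algebras.
\emph{Int. Math. Res. Not.}, no.~22, 2015.

\bibitem[AK18]{AK18}
T.~Arakawa and K.~Kawasetsu.
Quasi-lisse vertex algebras and modular linear differential equations.
In \emph{Lie Groups, Geometry, and Representation Theory}, Progr. Math. 326, 2018.

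\bibitem[Bea00]{Bea00}
A.~Beauville.
Symplectic singularities.
\emph{Invent. Math.} 139, 2000.

\bibitem[BLL+15]{BLL15}
C.~Beem, M.~Lemos, P.~Liendo, W.~Peelaers, L.~Rastelli and B.~van Rees.
Infinite chiral symmetry in four dimensions.
\emph{Comm. Math. Phys.} 336, 2015.

\bibitem[BMR19]{BMR19}
C.~Beem, C.~Meneghelli and L.~Rastelli.
Free field realizations from the Higgs branch.
\emph{J. High Energy Phys.}, 2019. arXiv:1903.07624.

\bibitem[BR18]{BR18}
C.~Beem and L.~Rastelli.
Vertex operator algebras, Higgs branches, and modular differential equations.
\emph{J. High Energy Phys.}, 2018. arXiv:1707.07679.

\bibitem[BG03]{BG03}
K.~A. Brown and I.~Gordon.
Poisson orders, symplectic reflection algebras and representation theory.
\emph{J. Reine Angew. Math.} 559, 2003.

\bibitem[BN25]{BN25}
D.~Butson and S.~Nair.
Inverse Hamiltonian reduction for affine W-algebras in type A.
arXiv:2508.18248.

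\bibitem[FF90]{FF90}
B.~Feigin and E.~Frenkel.
Quantization of the Drinfeld-Sokolov reduction.
\emph{Phys. Lett. B} 246, 1990.

\bibitem[FHL93]{FHL93}
I.~Frenkel, Y.-Z. Huang and J.~Lepowsky.
On axiomatic approaches to vertex operator algebras and modules.
\emph{Mem. Amer. Math. Soc.} 104, 1993.

\bibitem[GS88]{GS88}
P.~Goddard and A.~Schwimmer.
Factoring out free fermions and superconformal algebras.
\emph{Phys. Lett. B} 214, 1988.

\bibitem[KRW03]{KRW03}
V.~Kac, S.-S. Roan and M.~Wakimoto.
Quantum reduction for affine superalgebras.
\emph{Comm. Math. Phys.} 241, 2003.

\bibitem[Kal06]{Kal06}
D.~Kaledin.
Symplectic singularities from the Poisson point of view.
\emph{J. Reine Angew. Math.} 600, 2006.

\bibitem[Kol96]{Kol96}
J.~Koll\'ar.
\emph{Rational Curves on Algebraic Varieties}.
Springer, 1996.

\bibitem[LL04]{LL04}
J.~Lepowsky and H.~Li.
\emph{Introduction to Vertex Operator Algebras and Their Representations}.
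Birkh\"auser, 2004.

\bibitem[Li94]{Li94}
H.~Li.
Symmetric invariant bilinear forms on vertex operator algebras.
\emph{J. Pure Appl. Algebra} 96, 1994.

\bibitem[Li05]{Li05}
H.~Li.
Abelianizing vertex algebras.
\emph{Comm. Math. Phys.} 259, 2005.

\bibitem[NO25]{NO25}
Y.~Namikawa and Y.~Odaka.
Canonical torus action on symplectic singularities.
Preprint, 2025.

\bibitem[Pan91]{Pan91}
D.~Panyushev.
Rationality of singularities and the Gorenstein property for nilpotent orbits.
\emph{Funct. Anal. Appl.} 25, 1991.

\bibitem[ZA26]{ZA26}
\emph{Zhu's algebra and $C_2$-cofiniteness of vertex operator algebras}.
Preprint, arXiv:2612.50767.

\end{thebibliography}

\end{document}
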